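# Complete monotonicity in $n$ of the relative entropy in the Poisson limit: resolution of a conjecture of Yu

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative entropy between a binomial or negative binomial distribution with mean $\lambda$ and its Poisson limit decreases in the size parameter $n$. Yu conjectured in 2009 that it is completely monotonic in both cases. We settle both parts. The negative binomial statement is true and follows from an explicit series with completely monotonic terms. The binomial statement is false for every $\lambda>0$, and it remains false if any finite number of terms is discarded. We also locate the failure: the first finite difference at $n$ with the wrong sign has order $(1+o(1))\,en^2/(4\lambda)$. The proofs adapt a falling factorial expansion from the posterior analysis of the binomial $(n,p)$ problem.

## 1 Introduction

The binomial and the negative binomial distribution are the two classical routes to the Poisson law. We measure their distance from the limit by the relative entropy $\mathrm{KL}(P\,\|\,Q)=\sum_xP(x)\log(P(x)/Q(x))$. For a fixed mean $\lambda>0$, put

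$$
D_n:=\mathrm{KL}\big(\mathrm{Bin}(n,\tfrac{\lambda}{n})\,\|\,\mathrm{Po}(\lambda)\big),\qquad 
\widetilde D(n):=\mathrm{KL}\big(\mathrm{NB}(n,\tfrac{\lambda}{n+\lambda})\,\|\,\mathrm{Po}(\lambda)\big).
$$

Here $\mathrm{NB}(n,\theta)$ has mass function $\binom{n+x-1}{x}\theta^x(1-\theta)^n$. The first quantity is defined for integers $n\ge\lambda$ and the second for real $n>0$.

The information theoretic study of the Poisson limit was developed by Harremoës (2001), Kontoyiannis, Harremoës and Johnson (2005), and others, in analogy with the central limit theorem. There, the relative entropy from the normal limit decreases with the number of summands (Artstein et al., 2004). Yu (2009a) proved the discrete counterpart, which implies that $D_n$ and $\widetilde D(n)$ decrease along the integers.

For gamma and inverse Gaussian summands, the relative entropy in the central limit theorem is even completely monotonic (Yu, 2009b). A function $f$ has this property if $(-1)^kf^{(k)}\ge0$ for all $k\ge0$. A sequence has it if

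$$
\delta^kf(n):=\sum_{i=0}^k(-1)^i\binom ki f(n+i)\ge0\qquad\text{for all }n\text{ and }k\ge0 .
$$

Supported by numerical evidence, Yu (2009a) ends with the following discrete analogue.

**Conjecture (Yu).** *For every $\lambda>0$, the sequence $(D_n)_{n\ge\lambda}$ and the function $\widetilde D$ on $(0,\infty)$ are completely monotonic.*

As far as we know, both parts have remained open. An asymptotic expansion in powers of $1/n$ determines the sign of $\delta^kD_n$ for fixed $k$ and large $n$. The conjecture, however, also concerns orders much larger than $n$, where terms that are invisible in such an expansion can dominate.

Our approach comes from the estimation of $n$ from binomial data. Schmidt-Hieber et al. (2021) study this problem in the Poisson regime. They replace the integer parameter by a real variable $m$ and expand the derivative of the log-likelihood by the telescoping identity of Hall (1994),

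$$
\sum_{j=1}^{x}\frac1{m-j+1}=\sum_{j=1}^x\frac{(x)_j}{j\,(m)_j},\qquad (m)_j:=m(m-1)\cdots(m-j+1).
$$

Under $\mathrm{Bin}(n,p)$, the ratio $(X)_j/(m)_j$ has the explicit mean $p^j(n)_j/(m)_j$. The cancellations in the likelihood can therefore be followed term by term. The relative entropy is an expected log-likelihood ratio, and we apply the same idea to it.

This leads to three contributions. We (i) derive a factorial expansion of $D_n$ and continue it to complex $n$, (ii) disprove the binomial conjecture and find the order at which it first fails, and (iii) prove the negative binomial conjecture.

**Ad (i).** We write $D_n$ as a power series in $\lambda$ whose $j$-th term is completely monotonic for $n\ge j$. If the telescoping sum is stopped early, its remainder is an explicit integral. For a complex size parameter $s$, this remainder contains a term that behaves like $(\lambda/s)^s$. It is negligible on the real axis but grows exponentially along vertical lines.

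**Ad (ii).** This term makes high differences oscillate. For large $n$, all differences of order up to about $en^2/(4\lambda)$ have the conjectured sign, and negative ones appear directly afterwards (Theorem 1). At every fixed $n>2\max(\lambda,1)+5/2$, infinitely many differences are negative (Theorem 2). The size of the threshold explains why the failure is easily missed numerically.

**Ad (iii).** For the negative binomial distribution, the telescoping sum moves the poles to the left instead of the right. It can be continued indefinitely, and every term is completely monotonic on all of $(0,\infty)$ (Theorem 3).

**Outline.** Section 2 states the results and compares them with earlier work. Section 3 proves Theorem 1 and the auxiliary results. The proofs of Theorems 2 and 3 are in the supplement at the end.

## 2 Main results

We fix $\lambda>0$ and write $\lambda_+:=\max(\lambda,1)$. Rising factorials are denoted by $m^{(j)}:=m(m+1)\cdots(m+j-1)$. For $j\ge1$, let

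$$
\beta_j:=\frac{\lambda^{j+1}}{j(j+1)},\qquad R_j(s,a):=\frac{(s-1)_j}{(s-a)_j},\qquad w_j(s):=\int_0^1\big(1-R_j(s,a)\big)\,da .
$$

We use $w_j$ for $\operatorname{Re}s\ge j$ and at the integers $1\le s\le j$, where it equals one. Lemma 1 below gives

$$
D_n=\sum_{j\ge1}\beta_j\,n^{-j}\,w_j(n)\qquad\text{for all integers }n\ge\lambda. \tag{2.1}
$$

**The binomial distribution.** Each term in (2.1) is completely monotonic from $n=j$ onwards. Our first result shows that the sum does not inherit this property from any point on.

**Theorem 1.** *Let $\lambda>0$ and $\varepsilon\in(0,1)$. For all sufficiently large $n$,*

$$
\delta^kD_n>0\quad\text{for every }k\le(1-\varepsilon)\frac{en^2}{4\lambda},
\qquad
\delta^kD_n<0\quad\text{for some }k\le(1+\varepsilon)\frac{en^2}{4\lambda}.
$$

A completely monotonic function has nonnegative differences $\delta^k$. Hence no such function on any half-line agrees with $D_n$ at the integers, and the conjecture also fails under every extension to real $n$.

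The next result is not asymptotic. It confirms the conjecture for $k=2$ and gives an explicit range of $n$ in which it fails.

**Theorem 2.** *Let $\lambda>0$.*

*(i) The sequence $(D_n)_{n\ge\lambda}$ is strictly convex.*

*(ii) For every integer $n>2\lambda_++5/2$, there are infinitely many $k$ with $\delta^kD_n<0$.*

For $\lambda\le1$, part (ii) covers all $n\ge5$. We make no claim about the orders $k\ge3$ at the finitely many smaller $n$.

### The negative binomial distribution

**Theorem 3.** *For all $\lambda>0$ and $n>0$,*

$$
\widetilde D(n)=\sum_{j\ge1}\frac1j\int_0^\lambda\Big(\frac{\mu}{n+\mu}\Big)^jd\mu\;\int_0^1\frac{a\,(1-a)^{(j-1)}}{(n+1-a)^{(j)}}\,da. \tag{2.2}
$$

*In particular, $\widetilde D$ is completely monotonic on $(0,\infty)$.*

The difference between the two families can be read off from the series. The integrands in (2.2) have poles only at points $n\le0$. The poles of $R_j(\cdot,a)$ lie at $a,a+1,\dots,a+j-1$, and they pass any given $n$ as $j$ grows.

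### Earlier results on the relative entropy

Harremoës and Ruzankin (2004) obtained sharp rates for the relative entropy in Poisson approximation, and Adell, Lekuona and Yu (2010) proved two-sided bounds of arbitrary order in $1/n$. The leading term $\lambda^2/(4n^2)$ comes from $j=1$ in (2.1). We take from the latter paper the device of differentiating with respect to the mean. Integral representations for the entropies of these distributions appear in Knessl (1998) and Cheraghchi (2019).

Our analytic tools are classical. High differences are treated by the Nörlund–Rice integral, see Flajolet and Sedgewick (1995). Theorem 2(ii) uses Landau's method for proving oscillation.

## 3 Proofs and Auxiliary Results

We now prove Theorem 1. The lemmas it relies on follow the proof.

**Outline and comments.** Powers and logarithms are principal branches. Lemma 1 provides a holomorphic function $D(s)$ on $\operatorname{Re}s>\lambda_+$ that is real on the real axis and satisfies $D(n)=D_n$. For an integer $J\ge0$, define

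$$
M_J(s):=\sum_{j\le J}\beta_js^{-j}w_j(s)+\sum_{j>J}\beta_js^{-j}.
$$

In the upper half-plane, Lemma 3 gives a decomposition $D=M_J+A_J+\Omega$, where $A_J$ is bounded by a multiple of $|\lambda/s|^J$ and $\Omega$ by a multiple of $|(\lambda/s)^s|$. We integrate it against the kernel

$$
B_k(s):=\frac{k!}{(n-s)(n+1-s)\cdots(n+k-s)},\qquad\text{and set}\quad \Phi_k(s):=(\lambda/s)^sB_k(s).
$$

If $k=cen^2/\lambda$, the size of $\Phi_k(n\zeta)$ is governed by

$$
G_c(\zeta):=-\zeta\log\zeta+(1-\zeta)\log\frac{1-\zeta}{ce^2},\qquad G_c'(\zeta)=\log c-\log\zeta-\log(1-\zeta),
$$

see Lemma 4. The saddle points solve $\zeta(1-\zeta)=c$. For $c<1/4$ they are real, and the positive contribution of $M_J$ dominates. For $c>1/4$ they are complex, and $\Omega$ produces oscillation.

Constants $C$ may depend on $\lambda$ and on the fixed numbers $c,\xi,c_1,c_2$ below, but not on $n$ or $k$. We always take $n$ sufficiently large.

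**Proof of Theorem 1.** Let $k\ge1$ and $\max(\lambda,J)+2\le\sigma<n$. Let $\gamma$ be a simple polygonal path that starts at $\sigma$, runs in $\{\operatorname{Re}s\ge\sigma,\ 0<\operatorname{Im}s\le n\}$, and ends with a horizontal ray on $\operatorname{Im}s=n$.

The kernel $B_k$ has residue $-(-1)^i\binom ki$ at $n+i$ and is $O(|s|^{-2})$ at infinity. By Lemma 3, $D-M_J$ is bounded between $\gamma$ and its mirror image in the real axis. The residue theorem therefore gives

$$
\delta^k(D-M_J)(n)=\frac1\pi\operatorname{Im}\int_\gamma(A_J+\Omega)B_k\,ds .
$$

Since $A_J$ is bounded in the whole quadrant $\{\operatorname{Re}s\ge\sigma,\ \operatorname{Im}s>0\}$, its integral can be moved to the vertical half-line from $\sigma$. The first two factors of the kernel show that

$$
|B_k(\sigma+iy)|\le B_k(\sigma)\,\frac{(n+1)^2}{(n+1)^2+y^2}. \tag{3.1}
$$

Hence

$$
\delta^kD_n=\delta^kM_J(n)+\frac1\pi\operatorname{Im}\int_\gamma\Omega B_k\,ds+O\big(n(\lambda/\sigma)^JB_k(\sigma)\big). \tag{3.2}
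$$

We write $\gamma(\zeta)$ for the path that rises vertically from $n\zeta$ to height $n$ and then runs horizontally to the right.

For the first assertion, fix $c\in(0,1/4)$ and put $K=\lfloor cen^2/\lambda\rfloor$. As $D_n>0$, it suffices to treat $1\le k\le K$. Since $G_c'(1/2)=\log(4c)<0$, we can fix $\xi\in(0,1/2)$ with $G_c(\xi)>G_c(1/2)$. Set

$$
\sigma=n/2,\qquad J=\lfloor n/2\rfloor-2,\qquad\gamma=\gamma(1/2),\qquad x=\lfloor\xi n\rfloor .
$$

**Auxiliary lower bound.** By Lemma 2, each term of $M_J$ is the Laplace transform of a nonnegative function at all points $s\ge n$. Each term thus contributes a nonnegative amount to $\delta^kM_J(n)$. We keep only $j=x+1\le J$.

The function $s^{-j}w_j(s)$ is the Laplace transform of the convolution

$$
V(t)=\int_0^tW_j(t-\tau)\frac{\tau^{j-1}}{(j-1)!}\,d\tau\ \ge\ \frac{e^{xt}}{6j\,x^j}\,\mathbb P(Z\le xt),
$$

where $W_j$ is as in Lemma 2 and $Z$ is gamma distributed with shape $j$ and scale one. For $t\ge2$ and $x\ge3$, the probability is at least $1/3$ by Markov's inequality. Applying $\delta^k$ to $s\mapsto e^{-st}$ multiplies it by $(1-e^{-t})^k$, so

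$$
\delta^kM_J(n)\ge n^{-5}(\lambda/x)^x\,m_k,\qquad m_k:=\int_2^\infty e^{-(n-x)t}(1-e^{-t})^k\,dt. \tag{3.3}
$$

The same integral over $(0,\infty)$ equals $B_k(x)$. Shifting $t$ by two gives $m_k\ge e^{-2n}B_k(x)$ for all $k$. Moreover, $m_k/B_k(x)=\mathbb P(U\le e^{-2})$ for $U\sim\mathrm{Beta}(n-x,k+1)$, and $\mathbb E U\le n/k$. Markov's inequality gives $m_k\ge B_k(x)/2$ for $k\ge15n$.

**Auxiliary upper bound.** For $s\in\gamma$, consider

$$
\rho_k(s):=\frac{|B_k(s)|}{B_k(x)}=\prod_{l=0}^k\frac{n+l-x}{|n+l-s|}.
$$

Every denominator is at least $n/2$, so $\rho_k(s)\le32^{15n+1}$ for $k\le15n$.

For larger $k$, note that

$$
(n+l-x)^2-|n+l-s|^2=2(n+l)(\operatorname{Re}s-x)+x^2-|s|^2
$$

increases with $l$. The factors smaller than one therefore all precede those larger than one, and $\rho_k(s)\le\max\{1,\rho_K(s)\}$ for $k\le K$. Together with the two bounds on $m_k$, this yields

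$$
\frac{|\Phi_k(s)|}{m_k}\le C^n\big|(\lambda/s)^s\big|+\frac{2|\Phi_K(s)|}{B_K(x)}\qquad(s\in\gamma,\ 1\le k\le K). \tag{3.4}
$$

By (3.2) and Lemma 3,

$$
\big|\delta^kD_n-\delta^kM_J(n)\big|\le Cn^4\,\Phi_k(n/2)+C\int_\gamma|\Phi_k(s)|\,|ds| .
$$

We insert (3.4). For its first term we use $|(\lambda/s)^s|\le(2\lambda/n)^{\operatorname{Re}s}e^{\pi n/2}$ on $\gamma$, and for its second term we use Lemma 4. Rounding in the definition of $K$ changes $c$ by $O(n^{-2})$, which affects only the constants. We obtain

$$
\frac{|\delta^kD_n-\delta^kM_J(n)|}{m_k}\le C^nn^{-n/2}+\frac{Cn^4(\lambda/n)^ne^{nG_c(1/2)}}{B_K(x)}. \tag{3.5}
$$

**Positivity below the threshold.** Since $x/n=\xi+O(1/n)$, Lemma 4 gives

$$
(\lambda/x)^xB_K(x)=\Phi_K(x)\ge n^{-1}(\lambda/n)^ne^{nG_c(\xi)} .
$$

Comparing (3.5) with (3.3), we find that uniformly in $1\le k\le K$,

$$
\Big|\frac{\delta^kD_n}{\delta^kM_J(n)}-1\Big|\le C^nn^{-(1/2-\xi)n}+Cn^{10}e^{-n(G_c(\xi)-G_c(1/2))}\longrightarrow0 .
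$$

With $c=(1-\varepsilon)/4$, this proves the first assertion.

**Oscillation above the threshold.** Fix $1/4<c_1<c_2\le\min\{1/3,(1+\varepsilon)/4\}$. Consider all $k$ for which $c:=\lambda k/(en^2)$ lies in $[c_1,c_2]$. The following estimates are uniform in these $k$.

The point $\zeta_c=\frac12+i\sqrt{c-1/4}$ satisfies $1-\zeta_c=\overline{\zeta_c}$ and $|\zeta_c|^2=c$, so $G_c'(\zeta_c)=0$. For $u(r):=\operatorname{Re}G_c(r\zeta_c)$ we have $u'(1)=0$ and

$$
u''(r)=\operatorname{Re}\Big(\frac{\zeta_c^2}{1-r\zeta_c}-\frac{\zeta_c}{r}\Big)=-\frac{(1-r)(2-r)+(4c-1)\,r(r+1)}{4r(1-r+cr^2)} .
$$

Thus there is an $\eta\in(0,1/3]$, independent of $c$, such that $u''<0$ on $(0,1+\eta]$. In particular, $u(0)$ and $u(1+\eta)$ are smaller than $u(1)$ by a fixed positive amount.

Apply (3.2) with $J=0$ and $\sigma=\lambda+2$. As the path, take the vertical segment from $\sigma$ to $2\sigma\zeta_c$, then the segment to $(1+\eta)n\zeta_c$, and then $\gamma((1+\eta)\zeta_c)$.

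The function $M_0$ is bounded on $\operatorname{Re}s\ge\sigma$. The residue theorem on the line $\operatorname{Re}s=\sigma$ and (3.1) give $\delta^kM_0(n)=O(nB_k(\sigma))$. By Lemmas 3 and 4, this term, the error in (3.2) and the first piece of the path are all at most $n^C(\lambda/n)^ne^{nu(0)}$ in absolute value. The last piece contributes at most $Cn(\lambda/n)^ne^{nu(1+\eta)}$. All these are exponentially small compared with $(\lambda/n)^ne^{nu(1)}$.

On the middle piece, write $s=nr\zeta_c$. By concavity of $u$, the range $|r-1|>n^{-2/5}$ contributes at most $n^Ce^{-n^{1/5}/C}(\lambda/n)^ne^{nu(1)}$. On the remaining range,

$$
nG_c(r\zeta_c)=nG_c(\zeta_c)+\tfrac n2\,\zeta_c^2G_c''(\zeta_c)(r-1)^2+o(1),
$$

and $\operatorname{Re}\big(\zeta_c^2G_c''(\zeta_c)\big)=u''(1)<0$. We insert (3.9) and (3.11) and evaluate the Gaussian integral. This gives

$$
\delta^kD_n=\frac{(\lambda/n)^ne^{nu(1)}}{\pi n^2\log n}\Big(\operatorname{Im}\big[\kappa(c)\,e^{in\vartheta(c)}\big]+o(1)\Big),
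$$

where

$$
\vartheta(c)=\operatorname{Im}G_c(\zeta_c),\qquad\kappa(c)=\frac{\lambda\,h_c(\zeta_c)}{2\zeta_c}\Big(\frac{2\pi}{-\zeta_c^2G_c''(\zeta_c)}\Big)^{1/2},
$$

and $h_c$ is defined in Lemma 4. The function $\kappa$ is continuous and has no zero on $[c_1,c_2]$. Because $G_c'(\zeta_c)=0$,

$$
\vartheta'(c)=\operatorname{Im}\frac{\zeta_c-1}{c}=\frac{\sqrt{c-1/4}}{c}>0 .
$$

Consecutive values of $k$ change $c$ by $\lambda/(en^2)$. For a continuous choice of the argument, the phase $n\vartheta(c)+\arg\kappa(c)$ thus moves in steps of size $o(1)$, while its total increase tends to infinity. For some $k$ in our range, its sine is below $-1/2$. Then $\delta^kD_n<0$, which proves the second assertion. ∎

### Auxiliary results for the binomial relative entropy

For $0<a<1$, $\operatorname{Re}p>0$ and $s\in\mathbb C$, let

$$
F_a(s,p):=(s-1)\int_0^1z^{1-a}\big(p+(1-p)z\big)^{s-2}\,dz .
$$

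With $v=p+(1-p)z$, we have

$$
\frac{d}{dz}\big(z^{2-a}v^{s-2}\big)=(s-a)z^{1-a}v^{s-2}-(s-2)p\,z^{1-a}v^{s-3}.
$$

Integration over $[0,1]$ gives $F_a(s,p)=\frac{s-1}{s-a}\big(1+pF_a(s-1,p)\big)$. Iterating, as long as no denominator vanishes,

$$
F_a(s,p)=\sum_{j=1}^Jp^{j-1}R_j(s,a)+p^JR_J(s,a)\,F_a(s-J,p). \tag{3.6}
$$

For $s=n$, the quantity $p^jR_j(n,a)$ is the mean of $(X)_j/(m)_j$ for $X\sim\mathrm{Bin}(n-1,p)$ and $m=n-a$. So (3.6) is our version of the expansion in Hall (1994) and Schmidt-Hieber et al. (2021), with a remainder that makes sense for complex $s$.

**Lemma 1.** *The function*

$$
D(s):=\int_0^\lambda(\lambda-\mu)\Big[\frac1{s-\mu}-\frac1s\int_0^1F_a(s,\mu/s)\,da\Big]d\mu \tag{3.7}
$$

*is holomorphic on $\operatorname{Re}s>\lambda_+$. At every integer $n\ge\lambda$, the right-hand side equals $D_n$, and (2.1) holds.*

*Proof.* For $p=\mu/s$ we have $\operatorname{Re}p>0$ and $|p|<1$. The point $v=z+(1-z)p$ therefore satisfies $z\le\operatorname{Re}v\le|v|\le1$, and

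$$
|v^{s-2}|\le e^{\pi|\operatorname{Im}s|/2}z^{\min(0,\operatorname{Re}s-2)}.
$$

This bound is integrable, locally uniformly in $s$, which proves holomorphy.

Let $X\sim\mathrm{Bin}(n,\mu/n)$. Its relative entropy from $\mathrm{Po}(\mu)$ is

$$
d(\mu)=\mathbb E\,g(X)+(n-\mu)\log(1-\mu/n)+\mu,\qquad g(x)=\sum_{0\le l<x}\log(1-l/n),
$$

and $d(0)=d'(0)=0$. Suppose that $n\ge2$ and let $Y\sim\mathrm{Bin}(n-2,\mu/n)$. The second forward difference of $g$ at $y$ is $-\int_0^1(n-a-y)^{-1}da$. Differentiating the Bernstein polynomial $\mathbb E\,g(X)$ twice gives

$$
d''(\mu)=\frac1{n-\mu}-\frac{n-1}{n}\int_0^1\mathbb E\,\frac1{n-a-Y}\,da .
$$

Since $(n-a-Y)^{-1}=\int_0^1z^{1-a}z^{n-2-Y}dz$, this is the bracket in (3.7) at $s=n$. The same holds for $n=1$, where $g(X)$ and $F_a(1,\cdot)$ vanish. Taylor's formula $d(\lambda)=\int_0^\lambda(\lambda-\mu)d''(\mu)\,d\mu$ now shows that (3.7) equals $D_n$. The case $\lambda=n$ follows by continuity.

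Finally, take $s=J=n$ in (3.6). The remainder vanishes because $R_n(n,a)=0$. Inserting $(n-\mu)^{-1}=\sum_{j\ge1}\mu^{j-1}n^{-j}$ and $\int_0^\lambda(\lambda-\mu)\mu^{j-1}d\mu=\beta_j$ yields (2.1). ∎

**Lemma 2.** *For $j\ge1$, there is a function $W_j$ with $W_j(t)\ge e^{(j-1)t}/(6j)$ such that*

$$
w_j(s)=\int_0^\infty e^{-st}W_j(t)\,dt\qquad\text{for all real }s\ge j.
$$

*Proof.* For $0<a<1$, partial fractions give

$$
1-R_j(s,a)=\sum_{m=0}^{j-1}\frac{r_m(a)}{s-a-m},\qquad r_m(a)=(1-a)\prod_{0\le l<j,\ l\ne m}\frac{m-l-1+a}{m-l}.
$$

In each factor, numerator and denominator have the same sign, so $r_m(a)>0$. By Tonelli's theorem, the representation holds with

$$
W_j(t)=\sum_{m=0}^{j-1}\int_0^1r_m(a)e^{(a+m)t}\,da .
$$

For the lower bound, keep only $m=j-1$ and use

$$
r_{j-1}(a)=(1-a)\prod_{l=1}^{j-1}\frac{l-1+a}{l}\ge\frac{a(1-a)}{j}. \qquad∎
$$

The next lemma isolates the term that is responsible for the failure of the conjecture.

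**Lemma 3.** *Fix $\sigma_0>\lambda_+$. For every $J\ge0$, there is a decomposition $D=M_J+A_J+\Omega$ into holomorphic functions on $\{\operatorname{Re}s>\max(\lambda,J+1),\ \operatorname{Im}s>0\}$, where $\Omega$ does not depend on $J$. If in addition $\operatorname{Re}s\ge\sigma_0$, then*

$$
|A_J(s)|\le\frac{C\,|\lambda/s|^J}{\operatorname{Re}s-J-1},\qquad|\Omega(s)|\le C\,\big|(\lambda/s)^s\big|, \tag{3.8}
$$

*with $C$ depending only on $\lambda$ and $\sigma_0$. Uniformly as $|s|\to\infty$ in this region,*

$$
\Omega(s)=\big(1+o(1)\big)\frac{\lambda\,(\lambda/s)^s}{2s^2\log|s|}. \tag{3.9}
$$

*In particular, $|D(s)|\le C\big(1+|(\lambda/s)^s|\big)$ on the half-plane $\operatorname{Re}s\ge\sigma_0$.*

*Proof.* Inserting (3.6) into (3.7) and substituting $v=p+(1-p)z$ gives

$$
D(s)-M_J(s)=-\int_0^\lambda(\lambda-\mu)\frac{s-J-1}{s-\mu}\,p^J\int_0^1R_J(s,a)\int_p^1z^{1-a}v^{s-J-2}\,dv\,da\,d\mu, \tag{3.10}
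$$

where $p=\mu/s$ and $z=(v-p)/(1-p)$.

The map $v\mapsto z$ sends the triangle with vertices $0,p,1$ to the triangle with vertices $-\mu/(s-\mu),0,1$, whose interior lies in the upper half-plane. The innermost integrand is thus holomorphic inside the first triangle. Since $\operatorname{Re}s-J-2>-1$, small arcs around $v=0$ contribute nothing in the limit, and Cauchy's theorem gives $\int_p^1=\int_0^1-\int_0^p$. Let $A_J$ and $\Omega$ be the two corresponding parts of (3.10).

Every factor of $R_J(s,a)$ has modulus at most one for $\operatorname{Re}s\ge J$. For $v\in[0,1]$, both $|z|$ and $|s-J-1|/|s-\mu|$ are at most $2/(1-\lambda/\sigma_0)$. Integrating $v^{\operatorname{Re}s-J-2}$ proves the bound on $A_J$.

For the second part, put $b=1-a$. The substitution $v=pt$ leads to a beta integral,

$$
(s-J-1)\,p^JR_J(s,a)\int_0^pz^bv^{s-J-2}\,dv=p^{s-1}\Big(\frac{-p}{1-p}\Big)^b\,\frac{\Gamma(s)\Gamma(1+b)}{\Gamma(s+b)} .
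$$

Here we used $R_J(s,a)\,\Gamma(s-J)/\Gamma(s-J+b)=\Gamma(s)/\Gamma(s+b)$. The result does not depend on $J$. With $P=\lambda/s$ and $\mu=\lambda t$, we obtain

$$
\Omega(s)=\lambda P^s\int_0^1(-P)^b\,\frac{\Gamma(s)\Gamma(1+b)}{\Gamma(s+b)}\int_0^1\frac{(1-t)\,t^{s+b-1}}{(1-Pt)^{1+b}}\,dt\,db .
$$

Since $|P|\le\lambda/\sigma_0<1$, the inner integral equals

$$
\sum_{m\ge0}\frac{(1+b)^{(m)}}{m!}\,\frac{P^m}{(s+b+m)(s+b+m+1)}=s^{-2}\big(1+O(|s|^{-1})\big).
$$

Also $\Gamma(s)/\Gamma(s+b)=s^{-b}(1+O(|s|^{-1}))$, uniformly in $b$. This proves the bound on $\Omega$.

Next, $(-P)^bs^{-b}=e^{-bL}$ with $L=2\log|s|+O(1)$. Rescaling $b$ by $2\log|s|$ and applying dominated convergence shows that

$$
\int_0^1e^{-bL}\,\Gamma(1+b)\big(1+O(|s|^{-1})\big)\,db=\frac{1+o(1)}{2\log|s|},
$$

which is (3.9). The last claim follows from the case $J=0$ by reflection and continuity, because $M_0$ is bounded on $\operatorname{Re}s\ge\sigma_0$. ∎

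**Lemma 4.** *Fix $c_0>0$ and let $c=\lambda k/(en^2)\in[c_0,1/3]$. Uniformly for $0<\operatorname{Re}\zeta\le3/4$ and $0\le\operatorname{Im}\zeta\le1$,*

$$
\Phi_k(n\zeta)=\big(1+O(n^{-1})\big)\,n^{-1/2}(\lambda/n)^n\,h_c(\zeta)\,e^{nG_c(\zeta)}, \tag{3.11}
$$

*where*

$$
h_c(\zeta)=\Big(\frac{2\pi}{1-\zeta}\Big)^{1/2}\exp\Big(-\frac{\lambda(1-\zeta)^2}{2ec}\Big).
$$

*If moreover $1/2\le\operatorname{Re}\zeta\le2/3$, then for large $n$,*

$$
\int_{\gamma(\zeta)}|\Phi_k(s)|\,|ds|\le Cn\,(\lambda/n)^ne^{n\operatorname{Re}G_c(\zeta)} .
$$

*Proof.* With $w=n(1-\zeta)$ we have $B_k(n\zeta)=\Gamma(w)\,k!/\Gamma(k+1+w)$. Since $|w|$ is of order $n$ and $k$ is of order $n^2$, Stirling's formula gives

$$
\Gamma(w)=\sqrt{2\pi/w}\,(w/e)^w\big(1+O(n^{-1})\big),\qquad\frac{k!}{\Gamma(k+1+w)}=k^{-w}e^{-w^2/(2k)}\big(1+O(n^{-1})\big).
$$

Multiplying these by $(\lambda/(n\zeta))^{n\zeta}$ proves (3.11).

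For $1/2\le t<1$ and $y\ge0$,

$$
\partial_y\operatorname{Re}G_c(t+iy)=\arctan\frac yt-\arctan\frac y{1-t}\le0 .
$$

Together with (3.11), this bounds the integral over the vertical part of $\gamma(\zeta)$ and over the first unit interval of its horizontal part.

On the horizontal part, $|s+1|\ge n$ and $|n-s-1|\ge n$. Hence

$$
\Big|\frac{\Phi_k(s+1)}{\Phi_k(s)}\Big|=\Big|\frac{\lambda}{s+1}\Big(1+\frac1s\Big)^{-s}\Big(1+\frac{k+1}{n-s-1}\Big)\Big|\le c+O(n^{-1})\le\frac12 .
$$

Summing over the unit intervals completes the proof. ∎

---

**SUPPLEMENT**

## A Proof of Theorem 2

**Convexity.** By (2.1), it suffices to show that $\delta^2u_j(n)>0$ for $u_j(n)=n^{-j}w_j(n)$ and all $j\ge1$.

For $n\ge j$, this follows from Lemma 2. For $n+2\le j$, we have $u_j(m)=m^{-j}$ at all three points involved, and this function is strictly convex. In the remaining case $n=j-1\ge1$,

$$
\delta^2u_j(n)\ge(j-1)^{-j}-2j^{-j}>0,
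$$

because $(j/(j-1))^j>e$. This proves (i).

**A Mellin representation.** Fix an integer $n>2\lambda_++5/2$ and put $H(s)=\Gamma(n-s)D(s)$. For $s=\sigma+iy$ and $|y|\to\infty$,

$$
|(\lambda/s)^s|\asymp|y|^{-\sigma}e^{\pi|y|/2},\qquad|\Gamma(n-s)|\asymp|y|^{n-\sigma-1/2}e^{-\pi|y|/2}.
$$

By Lemma 3 with $J=0$, the difference $D-\Omega$ is bounded. Thus (3.9) and reflection give

$$
|H(\sigma+iy)|\asymp\frac{|y|^{n-2\sigma-5/2}}{\log|y|}, \tag{A.1}
$$

uniformly for $\sigma$ in compact subsets of $(\lambda_+,\infty)$. For $t>0$ and $n/2<\sigma<n$, the integral

$$
\psi(t):=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}H(s)\,t^{s-n}\,ds
$$

therefore converges absolutely and does not depend on $\sigma$. In particular, $\psi(t)=O(t^{\sigma-n})$ for each such $\sigma$. Fourier inversion gives the absolutely convergent representation

$$
H(s)=\int_0^\infty t^{n-s-1}\psi(t)\,dt,\qquad n/2<\operatorname{Re}s<n. \tag{A.2}
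$$

To identify $\psi$, we move the line of integration to a large half-integer $\sigma$, which (A.1) permits. On this line, the reflection formula and Stirling's formula give

$$
|\Gamma(n-s)|\le C|s|^{n+1}(e/|s|)^\sigma e^{-\pi|y|/2},
$$

while $|D(s)|\le Ce^{\pi|y|/2}$ by Lemma 3. Here $C$ may depend on $n$ but not on $\sigma$. Hence $|H(s)t^s|\le C|s|^{n+1}(et/|s|)^\sigma$, and the shifted integral tends to zero as $\sigma\to\infty$. Collecting the residues of $\Gamma(n-s)$ at $n,n+1,\dots$ yields

$$
\psi(t)=\sum_{m\ge0}\frac{(-t)^m}{m!}D_{n+m}=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}\,\delta^kD_n .
$$

**Oscillation.** We use Landau's theorem: if the Laplace transform of a nonnegative function has a finite abscissa of convergence, then it is singular at that point of the real axis (Widder, 1941, Chapter II, Theorem 5b).

Suppose that $\delta^kD_n\ge0$ for all but finitely many $k$. Then $\psi=\psi_0+\psi_1$, where $\psi_0$ is $e^{-t}$ times a polynomial and $\psi_1\ge0$. Put

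$$
H_0(s)=\int_0^1t^{n-s-1}\psi(t)\,dt+\int_1^\infty t^{n-s-1}\psi_0(t)\,dt,\qquad H_1(s)=\int_1^\infty t^{n-s-1}\psi_1(t)\,dt .
$$

The function $H_0$ is holomorphic on $\operatorname{Re}s<n$ and bounded on each vertical line there. After the substitution $t=e^x$, the function $H_1$ is the Laplace transform of a nonnegative function, and it converges for $\operatorname{Re}s>n/2$.

By (A.2), $H-H_0$ continues $H_1$ holomorphically to $\operatorname{Re}s>\lambda_+$. Landau's theorem shows that the integral $H_1$ converges on this whole half-plane. Consequently, $H$ is bounded on every vertical line in the strip $\lambda_+<\operatorname{Re}s<n$.

For $\sigma>\lambda_+$ close to $\lambda_+$, however, we have $n-2\sigma-5/2>0$, and $H(\sigma+iy)$ is unbounded by (A.1). This contradiction proves (ii). ∎

## B Proof of Theorem 3

Fix $n>0$. For $\mu>0$, put $\theta=\mu/(n+\mu)$ and let $\mathbb E_r$ denote expectation for $Y\sim\mathrm{NB}(r,\theta)$. The relative entropy of $\mathrm{NB}(n,\theta)$ from $\mathrm{Po}(\mu)$ is

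$$
d(\mu)=\mathbb E_n\,g(Y)-(n+\mu)\log(1+\mu/n)+\mu,\qquad g(y)=\sum_{0\le l<y}\log(1+l/n).
$$

The generating function of $\mathrm{NB}(r,\theta)$ is $(1+\mu(1-z)/n)^{-r}$. Differentiating it shows that

$$
\partial_\mu\mathbb E_rf(Y)=\frac rn\,\mathbb E_{r+1}\big[f(Y+1)-f(Y)\big]
$$

for every $f$ of polynomial growth. It follows that $d(0)=d'(0)=0$ and

$$
d''(\mu)=\frac{n+1}{n}\int_0^1\varphi(n+1-a)\,da-\frac1{n+\mu},\qquad\varphi(m):=\mathbb E_{n+2}\,\frac1{m+Y}. \tag{B.1}
$$

We expand $\varphi$ as in (3.6). The mass function $P$ of $\mathrm{NB}(n+2,\theta)$ satisfies $yP(y)=\theta(n+1+y)P(y-1)$. Dividing by $m+y$ and summing over $y\ge1$ gives

$$
m\,\varphi(m)=1-\theta+\theta\,(m-n-1)\,\varphi(m+1).
$$

We iterate this from $m=n+1-a$ and write $T_j=(-a)^{(j)}/(n+1-a)^{(j)}$. After $J\ge1$ steps, the remainder is $\theta^JT_J\,\varphi(n+1-a+J)$. It tends to zero because $|T_J|\le|T_1|$. Hence

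$$
\varphi(n+1-a)=(1-\theta)\sum_{j\ge0}\frac{\theta^j\,T_j}{n+1-a+j}=\frac{1-\theta}{n+1}\sum_{j\ge0}\theta^j\,(T_j-T_{j+1}).
$$

The last sum equals $1-(1-\theta)\sum_{j\ge1}\theta^{j-1}T_j$. Since $(1-\theta)/n=1/(n+\mu)$, its leading term cancels the second term in (B.1). Using $d\theta/d\mu=(1-\theta)/(n+\mu)$, we obtain

$$
d''(\mu)=\frac{d\theta}{d\mu}\sum_{j\ge1}\theta^{j-1}v_j(n),\qquad v_j(n):=-\int_0^1T_j\,da=\int_0^1\frac{a\,(1-a)^{(j-1)}}{(n+1-a)^{(j)}}\,da .
$$

All terms are nonnegative, so we may integrate termwise. This gives $d'(\mu)=\sum_{j\ge1}\theta^jv_j(n)/j$, and a second integration over $[0,\lambda]$ gives (2.2).

For $b\ge0$, the function $n\mapsto1/(n+b)$ is the Laplace transform of $e^{-bt}$. Laplace transforms of positive measures are closed under products, and by Tonelli's theorem also under convergent sums and integrals with nonnegative weights. Formula (2.2) builds $\widetilde D$ from the functions $1/(n+b)$ by these operations alone. Thus $\widetilde D$ is the Laplace transform of a positive measure, finite for all $n>0$, and it is completely monotonic. ∎
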